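\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

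\title{Periodic orbits near elliptic tori:\\ the sharp non-resonance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\footnotesize
Among the frequencies of elliptic invariant tori satisfying the first Melnikov condition, we determine those for which the twist condition forces the torus to be a limit of periodic orbits. Each normal frequency which is a rational combination of the $n$ torus frequencies defines a subgroup of $\Z^n$. If these subgroups do not cover $\Z^n$, a Birkhoff--Lewis theorem holds for every smooth Hamiltonian with twist. If they do, there is a real analytic Hamiltonian with twist and with no periodic orbit near the torus. Under the second Melnikov condition we refine the criterion, and we allow the twist to degenerate to any finite order. These results contain the theorem of Berti, Biasco and Valdinoci, and show that its non-resonance hypotheses cannot be dropped precisely when there are four or more normal frequencies.}

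\tableofcontents

\section*{Introduction}

Whether an invariant set of a Hamiltonian system is a limit of periodic orbits is a question that goes back to Poincar\'e. Birkhoff and Lewis [BL] answered it for non-resonant elliptic equilibria and periodic orbits with non-degenerate twist (see also [Mo]). Conley and Zehnder [CZ] did so for Lagrangian KAM tori.

Elliptic tori of intermediate dimension were treated by Berti, Biasco and Valdinoci [BBV]. Consider an analytic $n$-torus with frequencies $\om\in\R^n$ and normal frequencies $\Om\in\R^m$. Theorem 1.1 of [BBV] states that the torus is accumulated by periodic orbits under three hypotheses:
the second Melnikov condition, the invertibility of a twist matrix $\cR$, and one of two further non-resonance conditions, called $(a)$ and $(b)$. Their Remark 4.1 shows that without $(a)$ and $(b)$ there may be no period to which their method applies. It does not decide whether the periodic orbits exist.

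The theorem was applied to the planar $(N+1)$-body problem in [BC], and a Birkhoff--Lewis theorem for PDEs is given in [BB]. The continuation of periodic orbits from one given resonant lower dimensional torus is studied in [SDPP], where it is observed that a first Melnikov condition suffices for that problem. To our knowledge, the hypotheses of the general theorem of [BBV] have not been weakened, nor has any non-resonance condition like $(a)$ or $(b)$ been shown to be necessary for its conclusion.

Here is an outline of what we prove. Throughout, $n\ge2$.

\medskip
{\bf The sharp condition on the frequencies.}
Call the $j$-th normal mode \emph{locked} if $\Om_j=c_j\cdot\om$ for some $c_j\in\Q^n$.

\begin{theorem}
Let $(\om,\Om)$ satisfy the first Melnikov condition. The following are equivalent.
\begin{itemize}
\item[(i)] There is $k\in\Z^n$ such that $c_j\cdot k\notin\Z$ for all locked modes $j$.
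\item[(ii)] For every $C^\infty$ Hamiltonian with these frequencies and $\det\cR\ne0$, the torus is a limit of periodic orbits.
\item[(iii)] For every real analytic Hamiltonian with these frequencies and $\det\cR\ne0$, each neighborhood of the torus contains a periodic orbit.
\end{itemize}
\end{theorem}

\noindent Thus resonances involving two or more normal frequencies play no role, and neither the second Melnikov condition nor analyticity is needed. The precise statement is Theorem \ref{th1}.

\medskip
{\bf Finer invariants and weaker twist.}
Under the second Melnikov condition, only the modes which remain locked \emph{to infinite order} along the Birkhoff normal form have to be counted in (i). Moreover, it is enough that the Kolmogorov or the iso-energetic determinant be non-zero as a formal power series. See Theorem \ref{th2}.

\medskip
{\bf Tori with no periodic orbit nearby.}
The statement of [BBV] with $(a)$ and $(b)$ deleted is true for $m\le3$ and false for $m=4$ (Corollary \ref{cor1}). In the counterexamples $\cR$ can be any matrix which is not definite on $\om^\perp$ (Theorem \ref{th3}). Remark \ref{open} describes a case of definite twist which we leave open.

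\medskip
Section \ref{s1} contains the statements and the idea of the proofs. Section \ref{s2} is arithmetic, and Section \ref{s3} gives the normal form. The periodic orbits are constructed in Section \ref{s4} and the counterexamples in Section \ref{s5}.

\medskip
{\bf Notations:} $\T=\R/2\pi\Z$ and $\ii=\sqrt{-1}$. For integer vectors $|\cdot|$ is the $\ell^1$ norm. The letters $C,c$ denote positive constants which may depend on the Hamiltonian. A smooth function is \emph{flat} on a set if all its derivatives vanish there. The adjugate of a matrix $A$ is $\adj A$. The statements of [BBV] are numbered as in the arXiv version.

\section{Tori which are limits of periodic orbits}\label{s1}

On $\R^n\times\T^n\times\C^m$ we use the Poisson bracket
\[
\{f,g\}=\partial_\f f\cdot\partial_Ig-\partial_If\cdot\partial_\f g+\ii\,\partial_zf\cdot\partial_{\bar z}g-\ii\,\partial_{\bar z}f\cdot\partial_zg ,
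\]
so that Hamilton's equations are $\dot I=-\partial_\f H$, $\dot\f=\partial_IH$, $\dot z=\ii\partial_{\bar z}H$. The \emph{degree} of a monomial $f(\f)I^kz^a\bar z^{\bar a}$ is $2|k|+|a|+|\bar a|$. We consider real $C^\infty$ Hamiltonians, defined near $\cT=\{I=0,\ z=0\}$, whose Taylor series along $\cT$ is
\begin{equation}\label{H}
H=\om\cdot I+\sum_{j=1}^m\Om_j|z_j|^2+\text{terms of degree}\ge3 .
\end{equation}
The first and second Melnikov conditions, (M1) and (M2), require that for some $\gamma,\tau>0$
\[
|\om\cdot\ell+\Om\cdot\mu|\ge\frac{\gamma}{1+|\ell|^\tau},\qquad (\ell,\mu)\in\Z^n\times\Z^m\setminus\{0\},
\]
whenever $|\mu|\le1$ and $|\mu|\le 2$ respectively.

The averaging procedure of Section \ref{s3} attaches to $H$ formal power series
\[
h(I)=\om\cdot I+\tfrac12\cR I\cdot I+\dots,\qquad \Om_j(I)=\Om_j+\cQ_j\cdot I+\dots
\]
The first is defined under (M1), the others under (M2). The twist matrix $\cR$, and the matrix $\cQ$ with rows $\cQ_j$, are those of the normal form in [BBV, Proposition 3.1].

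Let $\cL_0$ be the set of locked modes, that is, of the $j$ with $\Om_j=c_j\cdot\om$, $c_j\in\Q^n$. The vector $c_j$ is unique since $\om$ is rationally independent. Under (M2) we also set
\[
\cL_1=\{j\in\cL_0:\ \cQ_j=\cR c_j\},\qquad
\cL_\infty=\{j\in\cL_0:\ \Om_j(I)=c_j\cdot\nabla h(I)\text{ formally}\},
\]
so that $\cL_\infty\subseteq\cL_1\subseteq\cL_0$. We say that $\cL\subseteq\cL_0$ \emph{covers} if
\[
\Z^n=\bigcup_{j\in\cL}\Lambda_j,\qquad \Lambda_j:=\{k\in\Z^n:\ c_j\cdot k\in\Z\}.
\]

The torus $\cT$ is \emph{accumulated by periodic orbits} if a sequence of periodic orbits converges to it in the Hausdorff distance. Their minimal periods then tend to infinity. The following quantitative property implies accumulation, and contains all the conclusions of [BBV, Theorem 1.1].

\begin{itemize}
\item[(P)] There is $C>0$ such that each interval of length $C$ in $[C,\infty)$ contains an interval of length $1/C$ of numbers $T$ as follows. There are $k\in\Z^n$ with $|2\pi k-T\om|\le C$, and at least $n$ geometrically distinct $T$-periodic solutions with
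\[
|I(t)|+|z(t)|+|\f(t)-\f(0)-2\pi kt/T|\le C/T\qquad\forall t\in\R
\]
and with minimal period at least $T^{1/(\tau+1)}/C$.
\end{itemize}

\begin{theorem}\label{th1}
Assume {\rm(M1)}.
\begin{itemize}
\item[(i)] If $\cL_0$ does not cover, every Hamiltonian \eqref{H} with $\det\cR\ne0$ has property {\rm(P)}.
\item[(ii)] If $\cL_0$ covers, there is a real analytic Hamiltonian \eqref{H} with $\det\cR\neq0$ for which some neighborhood of $\cT$ contains no periodic orbit.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Assume {\rm(M2)} and let $H$ be as in \eqref{H}.
\begin{itemize}
\item[(i)] If $\det\cR\ne0$ and $\cL_1$ does not cover, then {\rm(P)} holds.
\item[(ii)] If at least one of the formal series
\begin{equation}\label{weak}
\det h''(I),\qquad \nabla h(I)\cdot\adj\big(h''(I)\big)\nabla h(I)
\end{equation}
is not zero, and $\cL_\infty$ does not cover, then $\cT$ is accumulated by periodic orbits.
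\end{itemize}
\end{theorem}

The hypothesis on \eqref{weak} cannot be omitted. The Hamiltonian $\om\cdot I+\sum_j\Om_j|z_j|^2+\frac12\sum_{i\ge3}I_i^2$ has no periodic orbit, since $\om_1/\om_2\notin\Q$. The other hypothesis is addressed by the next result.

\begin{theorem}\label{th3}
Let $\om$ be rationally independent and let $\cL\subseteq\cL_0$ cover. Let $\cR$ be any symmetric matrix which is not definite on $\om^\perp$, and $\cQ_1,\dots,\cQ_m\in\R^n$ any vectors with $\cQ_j=\cR c_j$ for $j\in\cL$. Then there is a real analytic Hamiltonian
\begin{equation}\label{jet}
H=\om\cdot I+\tfrac12\cR I\cdot I+\sum_{j}(\Om_j+\cQ_j\cdot I)|z_j|^2+\sum_{j,j'}\beta_{jj'}|z_j|^2|z_{j'}|^2+\text{terms of degree}\ge5,
\end{equation}
with constants $\beta_{jj'}$, for which some neighborhood of $\cT$ contains no periodic orbit.
\end{theorem}

Theorem \ref{th1}(ii) is a special case, because for $n\ge2$ there are invertible symmetric matrices which are not definite on $\om^\perp$. Theorem \ref{th3} also shows that Theorem \ref{th2}(i) is optimal in terms of the data used in [BBV]. Indeed, fix $(\om,\Om,\cR,\cQ)$ with (M2), $\det\cR\ne0$ and $\cR$ not definite on $\om^\perp$. Then $\cT$ is accumulated by periodic orbits for all Hamiltonians with these data if and only if $\cL_1$ does not cover.

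\begin{corollary}\label{cor1}
Assume {\rm(M2)} and $\det\cR\ne0$. If $m\le3$, then {\rm(P)} holds. For $m=4$, every $n\ge2$ and every Diophantine $\om$, the frequencies
\begin{equation}\label{four}
\Om=\tfrac13(\om_1,\ \om_2,\ \om_1+\om_2,\ \om_1+2\om_2)
\end{equation}
satisfy {\rm(M2)}, and there is a real analytic Hamiltonian with these frequencies, $\det\cR\ne0$, and no periodic orbit near $\cT$.
\end{corollary}

The frequencies \eqref{four} are, up to order, the simplest case of those in [BBV, Remark 4.1]. Finally, under (M1) alone no assumption on $\cR$ can replace the covering criterion.

\begin{proposition}\label{prop1}
Let $\om$ be Diophantine and $m=12$. There is $\Om$ satisfying {\rm(M1)} such that, for every symmetric matrix $\cR$, definite or not, some real analytic Hamiltonian \eqref{H} with twist matrix $\cR$ has no periodic orbit near $\cT$.
\end{proposition}

\begin{remark}
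Theorem \ref{th2}(i) contains [BBV, Theorem 1.1]. Condition $(b)$ there is $\Om_j\ne\cQ_j\cdot\cR^{-1}\om$ for all $j$, and it implies $\cL_1=\emptyset$. Condition $(a)$ asks that $m\le2$, or that $(\om,\Om)$ be rationally independent, or that the $\hat m$ relations expressing the remaining $\Om_j$ through a maximal independent subfamily containing $\om$ have denominators at least $\hat m$. In each case Lemma \ref{count} below applies to $\cL_0$.
\end{remark}

\begin{remark}\label{open}
Suppose that (M2) holds, that $\cR$ is definite on $\om^\perp$, and that $\cL_\infty$ covers. We do not know whether $\cT$ must then be accumulated by periodic orbits. Theorem \ref{th3} does not apply, and the frequencies in Proposition \ref{prop1} violate (M2).
\end{remark}

{\bf Idea of the proofs.}
As in [BBV], we look for periodic orbits near a torus $\{I=I_0,\ z=0\}$ of the normal form with $\nabla h(I_0)=2\pi k/T$. We use their variational Lyapunov--Schmidt reduction, which is in the spirit of [ACE]. Our normal form has a flat remainder, so any polynomial bound on the linearized problem is enough. It remains to keep the normal Floquet multipliers away from $1$. A mode in $\cL_\infty$ has multiplier essentially $e^{2\pi\ii c_j\cdot k}$, and the other modes can be detuned by shifting $(k,T)$.

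If the locked modes cover, each $k$ leaves one of them in resonance. We push that mode by a small resonant force, so that it drifts and the orbit cannot close. The difficulty is to do so for all $k$ at once without creating new periodic orbits. We arrange that $\dot\f$ is orthogonal to a direction $e(s)$ depending on a first integral $s$, and we bend the curve $e(s)$ through the resonances that are needed.

A first integral sweeping through resonances is also the mechanism of the unstable examples of Fayad [F] and Farr\'e--Fayad [FF]. We obtain this integral by solving for a parameter in a commuting family, as in the St\"ackel transform [SB]. The curve is built by a classical interpolation scheme, compare [Fr].

\section{Arithmetic of the resonances}\label{s2}

For $j\in\cL_0$ let $M_j$ be the least positive integer with $M_jc_j\in\Z^n$. It is the index of $\Lambda_j$. Condition (M1) gives $M_j\ge2$, and (M2) gives $M_j\ge3$. Let $M\geq1$ be a common multiple of the $M_j$. The first Lemma is the count made in [BBV, Lemma 2.2].

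\begin{lemma}\label{count}
Assume {\rm(M1)}. If $\sum_{j\in\cL}1/M_j\le1$, then $\cL$ does not cover.
\end{lemma}

\begin{proof}
The image of $\Lambda_j$ in $\Z^n/M\Z^n$ has $M^n/M_j<M^n$ elements. All these images contain $0$, so their union has fewer than $M^n$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1} from Theorem \ref{th1}]
For $m\le3$ use Lemma \ref{count} and $M_j\ge3$. For \eqref{four}, the first two components of the vectors $3c_j$ are $(1,0),(0,1),(1,1),(1,2)$, and the others vanish. Modulo $3$ these vectors are non-zero and pairwise distinct up to sign. Hence $\sum\mu_jc_j\notin\Z^n$ for $1\le|\mu|\le2$, and (M2) follows from the Diophantine property of $\om$. For each $k$ one of $k_1,\ k_2,\ k_1+k_2,\ k_1+2k_2$ is divisible by $3$, so $\cL_0$ covers.
\end{proof}

\begin{lemma}\label{kron}
Suppose that $\cL_0$ does not cover. There is $d>0$ such that for every $\delta>0$ there is $C_\delta$ with the following property. Each interval of length $C_\delta$ contains an interval of length $1/C_\delta$ on which
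\[
\dist(T\om,2\pi\Z^n)\le\delta,\qquad \dist(T\Om_j,2\pi\Z)\ge d\quad(1\le j\le m).
\]
\end{lemma}

\begin{proof}
Take $k^*\notin\bigcup_{j\in\cL_0}\Lambda_j$. Consider the $\Q$-linear maps $\lambda$ from the $\Q$-span of the $\om_i,\Om_j$ to $\R$ such that $\lambda(\om_i)=k_i^*$ for all $i$. They form a real affine space. For $j\in\cL_0$ we have $\lambda(\Om_j)=c_j\cdot k^*\notin\Z$. For $j\notin\cL_0$, $\lambda(\Om_j)$ is a non-constant affine function of $\lambda$. So we can fix $\lambda$ with $\lambda(\Om_j)\notin\Z$ for all $j$. Let $2d=2\pi\min_j\dist(\lambda(\Om_j),\Z)$.

The point $x=2\pi(\lambda(\om_1),\dots,\lambda(\Om_m))$ satisfies every integer linear relation satisfied by $(\om,\Om)$. By Kronecker's theorem it lies in the closure of $\R(\om,\Om)$ in $\T^{n+m}$. The linear flow on this closure is minimal, so it enters any given neighborhood of $x$ with bounded gaps. Since the first $n$ coordinates of $x$ vanish in $\T^n$, the Lemma follows.
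\end{proof}

\begin{lemma}\label{dir}
Let $\mathbb F$ be a field containing $\R$. Let $(u_j,\alpha_j)\in\mathbb F^n\times\mathbb F$ be finitely many pairs, none of them in $\Q^n\times\{0\}$. Then there are $v\in M\Z^n$ and $\theta\in\R$ with $v\cdot u_j+\theta\alpha_j\notin\Q$ for all $j$.
\end{lemma}

\begin{proof}
If $\alpha_j=0$, then $\{v\in\Q^n: v\cdot u_j\in\Q\}$ is a proper subspace of $\Q^n$. Choose $v\in M\Z^n$ outside these subspaces. Each $j$ with $\alpha_j\ne0$ then excludes only countably many $\theta$.
\end{proof}

\begin{lemma}\label{pig}
Let $x_j,b_j\in\R$ be given for at most $m$ indices $j$, with $\dist(m!\,b_j,\Z)\ge d$. Then there is $s\in\{0,\dots,m\}$ with $\dist(x_j+sb_j,\Z)\ge d/(2\,m!)$ for all these $j$.
\end{lemma}

\begin{proof}
If the inequality failed for the same $j$ at $s\ne s'$, then $\dist((s-s')b_j,\Z)<d/m!$, whence $\dist(m!\,b_j,\Z)<d$. So each $j$ excludes at most one of the $m+1$ values of $s$.
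\end{proof}

\section{Averaging to infinite order}\label{s3}

\begin{proposition}\label{nf}
Assume {\rm(M1)}. There is a smooth symplectic diffeomorphism $\Phi$ between neighborhoods of $\cT$, equal to the identity on $\cT$, such that
\begin{equation}\label{NF}
H\circ\Phi=h(I)+q(I,\f,z)+O(|z|^3)+P(I,\f,z).
\end{equation}
All the terms are smooth, $q$ is a real quadratic form in $z\in\R^{2m}$ with $q(0,\f,z)=\sum_j\Om_j|z_j|^2$, and $P$ is flat on $\{I=0\}$. Under {\rm(M2)} we can take $q=\sum_j\Om_j(I)|z_j|^2$.
\end{proposition}

\begin{proof}
We look for a formal series $\chi=\sum_{d\ge3}\chi_d$, with $\chi_d$ of degree $d$, and set $L_\chi=\{\cdot,\chi\}$. The bracket of terms of degrees $d$ and $d'$ has degree $d+d'-2$. So the part of degree $d$ of $\exp(L_\chi)H$ is $\{H_2,\chi_d\}$ plus terms determined by $H$ and $\chi_3,\dots,\chi_{d-1}$, where $H_2=\om\cdot I+\sum\Om_j|z_j|^2$.

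The operator $\{H_2,\cdot\}$ multiplies $I^kz^a\bar z^{\bar a}e^{\ii\ell\cdot\f}$ by $-\ii(\om\cdot\ell+\Om\cdot(a-\bar a))$. By (M1) we can therefore remove, degree by degree, all the monomials with $|a|+|\bar a|\le1$ and $(\ell,a-\bar a)\ne0$. Under (M2) we remove all those with $|a|+|\bar a|\le2$ and $(\ell,a-\bar a)\ne0$. We let $\chi$ contain only monomials of the type being removed. This determines $\chi$, which is real. Its coefficients are smooth in $\f$ because the divisors are polynomially bounded below. The remaining terms $I^k$ define the series $h(I)$. Under (M2) the terms $I^k|z_j|^2$ define the series $\Om_j(I)$. Both procedures have the same $\chi_3$, hence the same $\cR$.

By Borel's theorem $\chi$, $h$ and the $\Om_j(I)$ are the Taylor series of smooth functions, which we denote by the same letters. The Hamiltonian vector field of $\chi$ vanishes on $\cT$. Its time-one map $\Phi$ is thus defined near $\cT$ and fixes it, and the Taylor series of $H\circ\Phi$ is $\exp(L_\chi)H$. Expand $H\circ\Phi$ to second order in $z$. The coefficient of order zero is $h(I)$ and those of order one vanish, up to functions flat on $\{I=0\}$. Under (M2) the quadratic part is $\sum\Om_j(I)|z_j|^2$, again up to flat functions. Collecting the flat terms in $P$ gives \eqref{NF}.
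\end{proof}

For a Hamiltonian of the form \eqref{jet} we have $\chi_3=\chi_4=0$, so its invariants $\cR$ and $\cQ_j$ are the ones displayed there.

Since $\Phi$ moves a point by $O(|I|+|z|)$, the conclusions of Theorems \ref{th1}(i) and \ref{th2} may be proved in the new coordinates. In the next section $H$ stands for \eqref{NF}.

\section{Construction of the periodic orbits}\label{s4}

Let $B(I,\f)$ be the real-linear map $z\mapsto\ii\partial_{\bar z}q$, so that $B(0,\f)=\ii\,\mathrm{diag}(\Om_j)$. Given $a\ge1$ and $r>0$, we call $(I_0,k,T)\in\R^n\times\Z^n\times\R$ \emph{$(a,r)$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] $|I_0|\le r$, $\ 1\le T\le r^{-a}$, and $\tilde\om:=\nabla h(I_0)=2\pi k/T$.
\item[(A2)] $|h''(I_0)^{-1}|\le r^{-a}$.
\item[(A3)] For every $\f_0$, the solution of $\dot U=B(I_0,\f_0+\tilde\om t)U$, $U(0)=1$, satisfies $|U(t)^{\pm1}|\le2$ on $[0,T]$ and $|(1-U(T))^{-1}|\le r^{-a}$.
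\end{itemize}

\begin{proposition}\label{cont}
For every $a\ge1$ there is $r_0>0$ such that, if $r\le r_0$ and $(I_0,k,T)$ is $(a,r)$-admissible, there are at least $n$ geometrically distinct $T$-periodic solutions with
\[
\f(T)=\f(0)+2\pi k,\qquad |I(t)-I_0|+|\f(t)-\f(0)-\tilde\om t|+|z(t)|\le r^2 .
\]
\end{proposition}

The proof occupies the next two subsections.

\subsection{Pseudo periodic solutions}

\begin{lemma}\label{pseudo}
In the setting of Proposition \ref{cont} there is a family of solutions on $[0,T]$,
\[
(I,\f,z)(t)=(I_0,\ \f_0+\tilde\om t,\ 0)+y(t),\qquad y=(\iota,\psi,\zeta),
\]
depending smoothly on $\f_0\in\T^n$, with $|y|\le r^{2a+2}$ and
\begin{equation}\label{bc}
\psi(0)=\psi(T)=0,\qquad \zeta(0)=\zeta(T).
\end{equation}
\end{lemma}

\begin{proof}
Put $Ay=(0,\ h''(I_0)\iota,\ B(I_0,\f_0+\tilde\om t)\zeta)$. This is the linearization of the vector field of $H-P$ along its solution $y=0$. Hamilton's equations read $\dot y-Ay=\mathcal N(t,y)$. Since $P$ is flat, for every $N$
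\[
|\mathcal N(t,0)|\le C_Nr^N,\qquad |D_y\mathcal N(t,y)|\le C|y|+C_Nr^N .
\]
For continuous $f=(f_1,f_2,f_3)$, the problem $\dot y-Ay=f$ with \eqref{bc} has a unique solution $y=\mathcal Gf$, namely
\[
\iota=\iota(0)+\int_0^tf_1,\qquad \psi=\int_0^t\big(h''(I_0)\iota+f_2\big),\qquad \zeta=U(t)\Big(\zeta(0)+\int_0^tU^{-1}f_3\Big),
\]
where
\[
\iota(0)=-\frac1T\int_0^T\!\Big(\int_0^tf_1+h''(I_0)^{-1}f_2(t)\Big)dt,\qquad
\zeta(0)=(1-U(T))^{-1}U(T)\int_0^TU^{-1}f_3 .
\]
By (A1)--(A3), $\|\mathcal G\|\le Cr^{-2a}$ in the sup-norm. Take $N\ge4a+3$. For small $r$ the map $y\mapsto\mathcal G\mathcal N(\cdot,y)$ sends the ball of radius $r^{2a+2}$ into itself, with Lipschitz constant $O(r^2)$. Its fixed point is unique, hence $2\pi$-periodic in $\f_0$. It is smooth in $\f_0$ by the implicit function theorem.
\end{proof}

\subsection{The reduced action}

Write $z=(z'+\ii z'')/\sqrt2$ with $z',z''\in\R^m$. Along the solutions of Lemma \ref{pseudo} define
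\[
\cE(\f_0)=\int_0^T\big(I\cdot\dot\f+z'\cdot\dot z''-H\big)\,dt .
\]
By Hamilton's equations only boundary terms contribute to the derivative of $\cE$. By \eqref{bc} they reduce to
\[
\nabla\cE(\f_0)=I(T)-I(0).
\]
So the critical points of $\cE$ give $T$-periodic solutions.

Let $\Gamma\simeq\T^{n-1}$ be the image of $k^\perp$ in $\T^n$. At a critical point of $\cE|_\Gamma$ we have $I(T)-I(0)=\lambda k$ for some $\lambda\in\R$. The two end points of the solution have the same energy, the same $\f\in\T^n$ and the same $z$. Also $k\cdot\partial_IH>0$ between them, since $\partial_IH$ and $2\pi k/T$ are both close to $\om$. Hence $\lambda=0$, and the solution is periodic.

The Lusternik--Schnirelman category of $\Gamma$ is $n$. Thus $\cE|_\Gamma$ has either $n$ distinct critical values or infinitely many critical points. In the first case we get $n$ distinct orbits, because the action of a $T$-periodic solution is invariant under time shifts. In the second case we get infinitely many, because $k\cdot\dot\f>0$ and so each orbit meets $\{\f\in\Gamma\}$ in finitely many points. This proves Proposition \ref{cont}. \qed

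\medskip
We record two consequences. First, a sequence of periodic orbits contained in shrinking neighborhoods of $\cT$ converges to $\cT$. Indeed any Hausdorff limit is a non-empty compact invariant subset of the minimal set $\cT$.

Second, suppose that $|2\pi k-T\om|\le C$ and $T$ is large. Let $T_{\min}=T/g$ be the minimal period of one of the solutions. Then $k/g\in\Z^n$. The vector $\ell=(k_2,-k_1,0,\dots,0)/g$ is a non-zero integer vector orthogonal to $k$, and $|\ell|\le CT_{\min}$. Therefore
\[
\frac\gamma{1+|\ell|^\tau}\le|\om\cdot\ell|=|(\om-\tilde\om)\cdot\ell|\le\frac{C|\ell|}T ,
\]
which gives $T_{\min}\ge cT^{1/(\tau+1)}$. So, to prove (P), it suffices to find for the required periods $T$ a triple which is $(2,C/T)$-admissible.

\subsection{Choice of the periods}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Let $T$ be a large period given by Lemma \ref{kron}, and let $|2\pi k-T\om|\le\delta$. Since $\det\cR\ne0$, there is $I_0$ with $\nabla h(I_0)=2\pi k/T$ and $|I_0|\le C\delta/T$, where $C$ does not depend on $\delta$. Then $|B(I_0,\f)-B(0,\f)|\le C\delta/T$, and $B(0,\f)$ generates isometries. By Gronwall's inequality $U(t)^{\pm1}$ differs from $\mathrm{diag}(e^{\pm\ii\Om_jt})$ by at most $C\delta$ on $[0,T]$. Fix $\delta$ small compared with $d$. Then $|U(t)^{\pm1}|\le2$ and $|(1-U(T))^{-1}|\le C/d$. Hence the triple is $(2,C/T)$-admissible for large $T$.
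\end{proof}

From now on we assume (M2). Then $U(t)=\mathrm{diag}(e^{\ii\Om_j(I_0)t})$, and (A3) amounts to a lower bound on $\dist(T\Om_j(I_0),2\pi\Z)$. Where $D(I):=\det h''(I)\ne0$, put
\[
u_j(I)=h''(I)^{-1}\nabla\Om_j(I),\qquad \alpha_j(I)=\Om_j(I)-u_j(I)\cdot\nabla h(I).
\]
Let $I_*$ be close to $0$, with $|h''(I_*)^{-1}|\le K$, $K\ge1$, and let $\xi_*=\nabla h(I_*)$. The map $\nabla h$ has a local inverse $I(\xi)$ on the ball $|\xi-\xi_*|\le cK^{-2}$, with $|I'|\le2K$ and $|I''|\le CK^3$. The gradient of $\Om_j(I(\xi))$ at $\xi_*$ is $u_j(I_*)$. Suppose that $|2\pi k-T\xi_*|\le C$ and that $T/K^2$ is large, and set $I_0=I(2\pi k/T)$. Then
\begin{gather}
|I_0-I_*|\le CK/T,\qquad |h''(I_0)^{-1}|\le2K,\label{e1}\\
T\Om_j(I_0)=T\alpha_j(I_*)+2\pi k\cdot u_j(I_*)+O(K^3/T).\label{e2}
\end{gather}
Given $k^*\in\Z^n$, $v\in M\Z^n$, $\theta\in\R$ and a large $L$, choose $k^0\in k^*+M\Z^n$ with $|2\pi k^0-L\xi_*|\le C$. We shall use the $m+1$ candidates
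\begin{equation}\label{cand}
k=k^0+sv,\qquad T=L+2\pi s\theta,\qquad s=0,\dots,m .
\end{equation}
For them the main term in \eqref{e2} is $2\pi(x_j+sb_j(I_*))$, where $x_j$ does not depend on $s$ and
\[
b_j:=v\cdot u_j+\theta\alpha_j .
\]
Moreover $c_j\cdot k\equiv c_j\cdot k^*$ mod $1$ for all $j\in\cL_0$.

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Take $I_*=0$ and $k^*\notin\bigcup_{j\in\cL_1}\Lambda_j$. We have $u_j(0)=\cR^{-1}\cQ_j$ and $\alpha_j(0)=\Om_j-u_j(0)\cdot\om$. So $(u_j(0),\alpha_j(0))\in\Q^n\times\{0\}$ exactly when $j\in\cL_1$, and then $u_j(0)=c_j$. By Lemma \ref{dir} we can choose $v,\theta$ such that $b_j(0)$ is irrational for all $j\notin\cL_1$.

By Lemma \ref{pig}, for one of the candidates \eqref{cand} the main terms in \eqref{e2} with $j\notin\cL_1$ are at distance at least $c$ from $2\pi\Z$. Here $c$ does not depend on $L$. For $j\in\cL_1$ the main term is $2\pi c_j\cdot k$, and the same is true by the choice of $k^*$. These bounds persist, with $c/2$, if $T$ is moved in an interval of fixed small length with $k$ unchanged. By \eqref{e1} and \eqref{e2} the resulting triples are $(2,C/T)$-admissible. Since $L$ is arbitrary and $|T-L|\le C$, (P) follows.
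\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
We denote Taylor series at $0$ by a hat.

\emph{Step 1: we may assume $\hat D\ne0$.} Otherwise replace $H$ by $H+H^2/2$, which has the same orbits near $\cT$. It is again of the form \eqref{NF}, with $h+h^2/2$ and $(1+h)\Om_j(I)$ in place of $h$ and $\Om_j(I)$. The set $\cL_\infty$ is unchanged. The new Hessian determinant is
\[
(1+h)^nD+(1+h)^{n-1}\,\nabla h\cdot\adj(h'')\nabla h ,
\]
and its Taylor series is not zero by the hypothesis on \eqref{weak}.

\emph{Step 2: choice of $v$ and $\theta$.} The functions $Du_j$ and $D\alpha_j$ are smooth near $0$. So $u_j,\alpha_j$ define elements $\hat u_j,\hat\alpha_j$ over the field $\mathbb F$ of fractions of $\R[[I]]$. If $\hat u_j\in\Q^n$ and $\hat\alpha_j=0$, then $\hat\Om_j=\hat u_j\cdot\nabla\hat h$, that is, $j\in\cL_\infty$. By Lemma \ref{dir} we can thus choose $v,\theta$ such that, for all $j\notin\cL_\infty$,
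\[
m!\,b_j=P_j/D,\qquad P_j\text{ smooth},\qquad \hat P_j-\rho\hat D\ne0\quad\forall\rho\in\Q .
\]
Choose a unit vector $\eta\in\R^n$ such that the countably many series $\hat D$ and $\hat P_j-\rho\hat D$ remain non-zero on the line $I=r\eta$.

\emph{Step 3: choice of $I_*$.} We claim that there are $a\ge1$ and arbitrarily small $r>0$ such that $I_*=r\eta$ satisfies
\begin{equation}\label{star}
|h''(I_*)^{-1}|\le r^{-a},\qquad \dist(m!\,b_j(I_*),\Z)\ge r^a\quad(j\notin\cL_\infty).
\end{equation}
For large $a$ the first bound holds for all small $r$. Next write $g_j(r):=m!\,b_j(r\eta)=r^{n_j}\tilde g_j(r)$, with $n_j\in\Z$, $\tilde g_j$ smooth and $\tilde g_j(0)\ne0$.

If $n_j\ge0$, then $g_j$ is smooth at $0$, and $g_j-\rho$ is not flat there for any integer $\rho$. So for large $a$ the second bound holds for all small $r$.

If $n_j<0$, let $r_1$ be small. On $[r_1,2r_1]$ the function $g_j$ is monotone, $|g_j'|$ is comparable to $r_1^{n_j-1}$, and the image has length at least $1$. Hence the subset where $\dist(g_j,\Z)<\e$ has measure at most $C\e r_1$. For a fixed small $\e$ these finitely many sets do not fill $[r_1,2r_1]$. This proves the claim.

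\emph{Step 4: conclusion.} Take $I_*$ as in \eqref{star}, $K=r^{-a}$, $L=r^{-5a}$ and $k^*\notin\bigcup_{j\in\cL_\infty}\Lambda_j$. By \eqref{e1}, $|I_0|\le2r$, and the error in \eqref{e2} is $O(r^{2a})$. By Lemma \ref{pig}, one of the candidates \eqref{cand} satisfies
\[
\dist(T\Om_j(I_0),2\pi\Z)\ge cr^a\qquad (j\notin\cL_\infty).
\]
For $j\in\cL_\infty$ the function $\Om_j(I)-c_j\cdot\nabla h(I)$ is flat at $0$. Hence $T\Om_j(I_0)=2\pi c_j\cdot k+O(r)$, which stays away from $2\pi\Z$. For small $r$ the triple is therefore $(6a,2r)$-admissible, and Proposition \ref{cont} gives periodic orbits within $O(r)$ of $\cT$.
\end{proof}

\section{Elliptic tori with no periodic orbit nearby}\label{s5}

Given $\cL\subseteq\cL_0$, we put
\begin{equation}\label{Jw}
J=I+\sum_{j\in\cL}c_j|z_j|^2,\qquad w_j=z_je^{-\ii c_j\cdot\f}\quad(j\in\cL).
\end{equation}
With $\f$ lifted to $\R^n$, the variables $J,\f,(w_j)_{j\in\cL},(z_j)_{j\notin\cL}$ have the same Poisson brackets as $I,\f,z$. For $\nu\in c_j+\Z^n$ the function $w_je^{\ii\nu\cdot\f}$ is well defined on the original phase space. Along a $T$-periodic solution each $w_j$ is $MT$-periodic.

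The next three subsections prove Theorem \ref{th3}. By hypothesis there is $e\ne0$ with $\om\cdot e=0$ and $\cR e\cdot e=0$. After relabelling the coordinates and rescaling, $e=(1,a^0)$ with $a^0\in\R^{n-1}$. For $x\in\R^n$ write $x'=(x_2,\dots,x_n)$. Fix $a^1\in\R^{n-1}$ with $\om'\cdot a^1=-1$.

\subsection{A curve of resonant directions}

\begin{lemma}\label{curve}
There exist:
\begin{itemize}
\item a curve $e(s)=(1,a(s))$, holomorphic in $|s|<2$ and real for real $s$, with $a(0)=a^0$ and $\partial_sa(0)=a^1$;
\item a closed ball $\mathcal B\subset\R^n\setminus\{0\}$ centered at $\om$;
\item at most countably many distinct numbers $s_p\in(-1,1)\setminus\{0\}$, with indices $j_p\in\cL$ and vectors $\nu_p\in c_{j_p}+\Z^n$;
\end{itemize}
such that
\begin{itemize}
\item[(i)] $\xi\cdot\partial_se(s)\le-1/2$ for all $\xi\in\mathcal B$ and $s\in[-1,1]$;
\item[(ii)] $\nu_p=\mu_p\,e(s_p)$ with $\mu_p\in\R\setminus\{0\}$;
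\item[(iii)] if $\xi\in\mathcal B$ is a multiple of an integer vector, $s\in(-1,1)$ and $\xi\cdot e(s)=0$, then $s$ is one of the $s_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The integer vectors orthogonal to $e$ span a proper rational subspace $V$ of $\R^n$. It does not contain $\om$. Choose $\mathcal B$ disjoint from $V$ and so small that $|\xi\cdot e|\le1/4$ and $\xi'\cdot a^1\le-3/4$ on $\mathcal B$.

We start from $a(s)=a^0+sa^1$ and add successive polynomial corrections vanishing to second order at $0$. They will be so small that their sum converges uniformly on $|s|\le2$, and that (i) holds at each stage and in the limit. At each stage, and in the limit, $\xi\cdot e(s)$ then has exactly one zero in $(-1,1)$ for every $\xi\in\mathcal B$.

Enumerate the primitive $k\in\Z^n$ having a positive multiple in $\mathcal B$, and treat them in turn. Suppose that $s_1,\dots,s_{p-1}$ have been defined, and let $k$ be the next vector. Let $s_*$ be the zero of $k\cdot e(s)$ for the current curve. It is not $0$, since $k\notin V$. If $s_*$ is one of $s_1,\dots,s_{p-1}$, we do nothing.

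Otherwise set $s_p=s_*$, and choose $j_p\in\cL$ with $c_{j_p}\cdot k\in\Z$. This is possible because $\cL$ covers. As $k$ is primitive, the set $(c_{j_p}+\Z^n)\cap k^\perp$ is not empty. It is a translate of a lattice of rank $n-1$ in $k^\perp$, so it has points at bounded distance from $te(s_p)$ as $t\to\infty$. We can thus choose in it a vector $\nu_p$, with first component $\mu_p\ne0$, such that $\nu_p/\mu_p$ is as close as we wish to $e(s_p)$. We add to $e(s)$ the correction
\[
\Big(\frac{\nu_p}{\mu_p}-e(s_p)\Big)\frac{\Pi(s)}{\Pi(s_p)},\qquad \Pi(s)=s^2\prod_{q<p}(s-s_q),
\]
which is as small as we wish and has first component $0$.

Later corrections do not change the values $e(s_p)$. So the limit curve satisfies (ii), and each $k$ of the list is orthogonal to some $e(s_p)$. The uniqueness of the zero gives (iii).
\end{proof}

\subsection{A commuting family}

The functions
\[
d_p(s)=\frac{a(s)-a(s_p)}{s-s_p}
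\]
are holomorphic in $|s|<2$, with $d_p(s_p)=\partial_sa(s_p)$. Put $f_p=\Re(w_{j_p}e^{\ii\nu_p\cdot\f})$ and $\theta_{pq}=(\nu_p-\nu_q)\cdot\f$. We define a function $Y(s)=(Y_2,\dots,Y_n)$ on phase space, depending on the parameter $s$, by
\begin{gather*}
Y(s)=J'-a(s)J_1+F+G,\qquad F=s^2\sum_p\e_p\,d_p(s)f_p,\\
G=s^4\sum_{p<q,\ j_p=j_q}\frac{\e_p\e_q}{2(s_q-s_p)}\Big(\frac{d_p(s)}{\mu_q}-\frac{d_q(s)}{\mu_p}\Big)\cos\theta_{pq}.
\end{gather*}
If $j_p=j_q$, then $\nu_p-\nu_q\in\Z^n$. So all the terms are functions on the original phase space.

Choose $\e_1,\e_2,\ldots>0$ inductively. We require that the finitely many terms whose largest index is $q$ have moduli adding up to at most $2^{-q}$ on the complex domain $|s|,|\Im\f|,|z|,|\bar z|\le1$. Then $Y$ is real analytic in all the variables, and the series can be differentiated termwise.

\begin{lemma}\label{comm}
For each fixed $s\in(-1,1)$, $\{Y_b(s),Y_{b'}(s)\}=0$ for all $b,b'\in\{2,\dots,n\}$.
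\end{lemma}

\begin{proof}
Let $\nabla_b=\partial_{\f_b}-a_b(s)\partial_{\f_1}$, in the variables \eqref{Jw}. Since $F$ and $G$ do not depend on $J$, and $G$ does not depend on $w$,
\[
\{Y_b,Y_{b'}\}=(\nabla_{b'}F_b-\nabla_bF_{b'})+(\nabla_{b'}G_b-\nabla_bG_{b'})+\{F_b,F_{b'}\}.
\]
By Lemma \ref{curve}(ii),
\begin{equation}\label{nab}
\nabla_b(\nu_p\cdot\f)=-\mu_p(s-s_p)\,d_{p,b}.
\end{equation}
Hence $\nabla_{b'}F_b$ is a sum of multiples of $d_{p,b}\,d_{p,b'}$, with coefficients independent of $b,b'$. So the first parenthesis vanishes.

Set $\Delta_{pq}=d_{p,b}\,d_{q,b'}-d_{p,b'}\,d_{q,b}$. We have $\{f_p,f_q\}=-\frac12\sin\theta_{pq}$ if $j_p=j_q$, and $\{f_p,f_q\}=0$ otherwise. Therefore
\[
\{F_b,F_{b'}\}=-\frac{s^4}2\sum_{p<q,\ j_p=j_q}\e_p\e_q\,\Delta_{pq}\sin\theta_{pq}.
\]
By \eqref{nab}, $\nabla_b\cos\theta_{pq}=\big(\mu_p(s-s_p)d_{p,b}-\mu_q(s-s_q)d_{q,b}\big)\sin\theta_{pq}$. It follows that
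\[
\nabla_{b'}G_b-\nabla_bG_{b'}=s^4\sum_{p<q,\ j_p=j_q}\e_p\e_q\,\frac{(s-s_p)-(s-s_q)}{2(s_q-s_p)}\,\Delta_{pq}\sin\theta_{pq},
\]
which is the opposite of the previous sum.
\end{proof}

\subsection{The Hamiltonian and its orbits}

For $j\notin\cL$ put $A_j=|z_j|^2$. These functions commute with each other and with $Y(s)$. Below, $\sum^*$ denotes the sum over $j\notin\cL$. On $\cT$ we have $Y(0)=0$ and $\partial_sY(0)=0$. By the implicit function theorem, the equation
\begin{equation}\label{S}
s=\cR e\cdot(0,Y(s))+{\sum}^*(\cQ_j\cdot e)A_j
\end{equation}
defines a real analytic function $s=S(I,\f,z)$ near $\cT$, vanishing on $\cT$. We set $y=Y(S)$ and
\begin{equation}\label{ex}
H=\om'\cdot y+\tfrac12\cR(0,y)\cdot(0,y)+{\sum}^*\big(\Om_j+\cQ_j\cdot(0,y)\big)A_j .
\end{equation}

\medskip\noindent
\emph{The Taylor expansion.} Let $y^0=J'-a^0J_1$, so that $J=J_1e+(0,y^0)$. Let
\[
S_2=\cR e\cdot(0,y^0)+{\sum}^*(\cQ_j\cdot e)A_j .
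\]
Then $S=S_2$ up to terms of degree at least $4$. At $s=S$ the functions $F$ and $G$ have degree at least $5$. So, modulo terms of degree at least $5$, we have $y=y^0-a^1J_1S_2$ and $\om'\cdot y=\om\cdot J+J_1S_2$. Using $\cR e\cdot e=0$ we get, modulo such terms,
\[
H=\om\cdot J+\tfrac12\cR J\cdot J+{\sum}^*(\Om_j+\cQ_j\cdot J)A_j .
\]
Substitute \eqref{Jw}, and recall that $\Om_j=c_j\cdot\om$ and $\cQ_j=\cR c_j$ for $j\in\cL$. This gives \eqref{jet}.

\medskip\noindent
\emph{The equations of motion.} Fix a point $x$ near $\cT$ and let $s=S(x)$. Let $W$ be the span at $x$ of the $dA_j$ and of the differentials $dY_b(s)$, taken with $s$ frozen. Differentiating \eqref{S}, and using that $\partial_sY$ is small near $\cT$, we find $dS\in W$. Then $dy_b=dY_b(s)+\partial_sY_b\,dS\in W$, and hence
\[
dH=\sum_b\kappa_b\,dY_b(s)+{\sum}^*\tilde\kappa_j\,dA_j
\]
with coefficients depending continuously on $x$. By Lemma \ref{comm} the Poisson bracket vanishes on $W$. Thus $\{S,H\}=0$. Along each orbit $S$ is a constant $s$, and
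\begin{equation}\label{mot}
\dot\f=(-\kappa\cdot a(s),\ \kappa),\qquad
\dot w_j=\frac{\ii s^2}2\sum_{q:\ j_q=j}\e_q\,\big(\kappa\cdot d_q(s)\big)e^{-\ii\nu_q\cdot\f}\quad(j\in\cL).
\end{equation}
In particular
\begin{equation}\label{mot2}
\dot\f\cdot e(s)=0,\qquad \nu_q\cdot\dot\f=-\mu_q(s-s_q)\,\kappa\cdot d_q(s).
\end{equation}

\medskip\noindent
\emph{Absence of periodic orbits.} Take a neighborhood of $\cT$ in which the above holds, $|S|<1$ and $\dot\f=\partial_IH\in\mathcal B$. Suppose that it contains a $T$-periodic solution, with $\f(T)=\f(0)+2\pi k$. The mean $2\pi k/T$ of $\dot\f$ lies in $\mathcal B$, and is orthogonal to $e(s)$ by \eqref{mot2}. By Lemma \ref{curve}(iii), $s=s_p$ for some $p$.

We integrate the equation for $w_{j_p}$ in \eqref{mot} over $[0,MT]$. By \eqref{mot2}, a term with $q\ne p$ is a constant multiple of $\frac d{dt}e^{-\ii\nu_q\cdot\f}$. Its integral is zero because $M\nu_q\in\Z^n$. In the term $q=p$ the phase $\nu_p\cdot\f$ is constant, again by \eqref{mot2}. Moreover, by Lemma \ref{curve}(i),
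\[
\kappa\cdot d_p(s_p)=\dot\f\cdot\partial_se(s_p)\le-\tfrac12 .
\]
Therefore
\[
|w_{j_p}(MT)-w_{j_p}(0)|\ge\tfrac14\,s_p^2\,\e_p\,MT>0 .
\]
This contradicts the $MT$-periodicity of $w_{j_p}$, and proves Theorem \ref{th3}. \qed

\subsection{An example with arbitrary twist}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let
\[
c^1=\tfrac12(1,0,0,\dots,0),\qquad c^2=\tfrac12(0,1,0,\dots,0),\qquad c^3=c^1+c^2 .
\]
For every $k\in\Z^n$ one of the numbers $c^\sigma\cdot k$ is an integer. Label the twelve modes by $(\sigma,i)$, with $1\le\sigma\le3$ and $1\le i\le4$, and set $\Om_{\sigma i}=c^\sigma\cdot\om$. Then (M1) holds. We use \eqref{Jw} for all the modes, and write $w_{\sigma i}=(x_{\sigma i}+\ii y_{\sigma i})/\sqrt2$. Let
\[
g_\sigma(\f)=\sum_{\nu\in c^\sigma+\Z^n}\e_\nu e^{\ii\nu\cdot\f}.
\]
Here $0<\e_\nu\le e^{-|\nu|}$, and in some enumeration each $\e_\nu$ is at most a third of the previous one. In every non-empty subsum the first term then dominates the rest, so no such subsum vanishes at a real point. Define
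\[
H=\om\cdot J+\tfrac12\cR J\cdot J+\sum_{\sigma=1}^3\Big[(J\cdot J)\big(x_{\sigma1}\Re g_\sigma+x_{\sigma2}\Im g_\sigma\big)+x_{\sigma1}^3x_{\sigma3}+x_{\sigma2}^3x_{\sigma4}\Big].
\]
When $\f$ is shifted by an element of $2\pi\Z^n$ at fixed $(I,z)$, the $x_{\sigma i}$ and $g_\sigma$ are multiplied by the same sign. So $H$ is real analytic on the original phase space near $\cT$. It is of the form \eqref{H}, has no term of degree $3$, and has twist matrix $\cR$.

All the $x_{\sigma i}$ are first integrals, and $\dot y_{\sigma i}=\partial H/\partial x_{\sigma i}$. Consider a $T$-periodic solution near $\cT$. Since $\dot y_{\sigma3}=x_{\sigma1}^3$ and $\dot y_{\sigma4}=x_{\sigma2}^3$, we must have $x_{\sigma1}=x_{\sigma2}=0$ for all $\sigma$. Then $J$ is constant and $\dot\f=\om+\cR J=2\pi k/T$ with $k\in\Z^n\setminus\{0\}$. As $\om$ is rationally independent, $J\ne0$.

Let $k^0$ be the primitive vector in the direction of $k$, and choose $\sigma$ with $c^\sigma\cdot k^0\in\Z$. Then some $\nu\in c^\sigma+\Z^n$ is orthogonal to $k$. Now $\dot y_{\sigma1}+\ii\dot y_{\sigma2}=(J\cdot J)\,g_\sigma(\f(t))$. The mean of the right-hand side over $[0,2T]$ is
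\[
(J\cdot J)\sum_{\nu\in c^\sigma+\Z^n,\ \nu\cdot k=0}\e_\nu e^{\ii\nu\cdot\f(0)}\ne0 .
\]
This contradicts the $2T$-periodicity of $y_{\sigma1}$ and $y_{\sigma2}$.
\end{proof}

\section*{References}
\footnotesize
\begin{itemize}
\item[{[ACE]}] Ambrosetti, A.; Coti Zelati, V.; Ekeland, I.: {\sl Symmetry breaking in Hamiltonian systems}, J. Differential Equations 67 (1987), 165--184.
\item[{[BB]}] Bambusi, D.; Berti, M.: {\sl A Birkhoff--Lewis-type theorem for some Hamiltonian PDEs}, SIAM J. Math. Anal. 37 (2005), 83--102.
\item[{[BBV]}] Berti, M.; Biasco, L.; Valdinoci, E.: {\sl Periodic orbits close to elliptic tori and applications to the three-body problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 87--138; arXiv:math/0304103.
\item[{[BC]}] Biasco, L.; Coglitore, F.: {\sl Periodic orbits accumulating onto elliptic tori for the $(N+1)$-body problem}, Celestial Mech. Dynam. Astronom. 101 (2008), 349--373.
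\item[{[BL]}] Birkhoff, G. D.; Lewis, D. C.: {\sl On the periodic motions near a given periodic motion of a dynamical system}, Ann. Mat. Pura Appl. 12 (1933), 117--133.
\item[{[CZ]}] Conley, C.; Zehnder, E.: {\sl An index theory for periodic solutions of a Hamiltonian system}, Lecture Notes in Math. 1007, Springer, 1983, 132--145.
\item[{[F]}] Fayad, B.: {\sl Lyapunov unstable elliptic equilibria}, arXiv:1809.09059.
\item[{[FF]}] Farr\'e, G.; Fayad, B.: {\sl Instabilities for analytic quasi-periodic invariant tori}, arXiv:1912.01575.
\item[{[Fr]}] Franklin, P.: {\sl Analytic transformations of everywhere dense point sets}, Trans. Amer. Math. Soc. 27 (1925), 91--100.
\item[{[Mo]}] Moser, J.: {\sl Proof of a generalized form of a fixed point theorem due to G. D. Birkhoff}, Lecture Notes in Math. 597, Springer, 1977, 464--494.
\item[{[SB]}] Sergyeyev, A.; B\l aszak, M.: {\sl Generalized St\"ackel transform and reciprocal transformations for finite-dimensional integrable systems}, arXiv:0706.1473.
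\item[{[SDPP]}] Sansottera, M.; Danesi, V.; Penati, T.; Paleari, S.: {\sl On the continuation of degenerate periodic orbits via normal form: lower dimensional resonant tori}, arXiv:2005.11859.
\end{itemize}

\end{document}
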